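\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Trace reconstruction from the left end takes\\
$\exp(\Theta(1/p))$ samples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A trace of a bit string is obtained by keeping each bit independently with
probability $p$. How hard does reconstruction become as $p$ tends to zero? The
known upper bounds are exponential in $1/p$, but lower bounds of this strength
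were available only for restricted statistics, such as the means of individual
bits. We show that the string $0\,1^3\,0^5\,1^7\cdots$ and its complement, which
differ in every position, have traces whose first $m$ bits are within total
variation distance $5\exp\bigl(-c/(p\log(2+pm))\bigr)$. It follows that for
$n\le p^{-2}$, recovering the first $n$ bits of a long string from the first
$\Theta(1/p)$ bits of its traces takes $\exp(\Theta(1/p))$ samples, so that single
bit statistics are optimal among all statistics. Reading $m$ bits of each trace
saves at most a factor of order $\log(2+pm)$ in the exponent. The proof rests on
a polynomial identity for subsequence counts. The identity also shows that
$\sqrt n$ is the exact order of the smallest $k$ for which the first letter of a
word of length $n$ can be read from a linear function of its $k$-deck.
\end{abstract}

\section{Introduction}\label{sec:intro}

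The deletion channel with retention probability $p$ erases each bit of a finite
or infinite string independently with probability $q=1-p$, and closes up the
gaps. Its output is called a \emph{trace}. Trace reconstruction asks how many
independent traces are needed to recover the input.

For fixed $p$ and strings of length $n$, the answer is now known to be
superpolynomial \cite{OAIlower} and at most quasipolynomial \cite{BVW}. The
dependence on $p$ is much less well understood. The bound
\begin{equation}\label{eq:known}
\exp\Bigl(O\bigl(p^{-1}(\log n)^3(\log\log n)^6\bigr)\Bigr)
\end{equation}
of \cite{OAIupper} is exponential in $1/p$. The same is true of the single bit
method of Nazarov and Peres \cite{NP} and De, O'Donnell and Servedio \cite{DOS},
even if only the first bit of a long string is wanted. In the other direction,
the strongest lower bound in terms of $p$ that we know for general algorithms is
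$\exp(\exp(c\sqrt{\log(1/p)}))$, which follows from \cite{DS}.

Those upper bounds are proved by working outward from the first place where two
candidate strings differ. Higher order statistics have turned out to be
exponentially better than single bit statistics as a function of $n$, so one may
hope for a similar gain as a function of $1/p$. Our main result, proved in
Section~\ref{sec:main}, rules this out for every algorithm that does not read as
far as the right end of the string. Throughout the paper,
\begin{equation}\label{eq:xy}
x=0^1\,1^3\,0^5\,1^7\,0^9\cdots
\qquad\text{and}\qquad
y=1^1\,0^3\,1^5\,0^7\,1^9\cdots .
\end{equation}
Thus $x$ and $y$ are complementary, and their runs end at the perfect squares.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that for all $0<p<1$ and $m\ge1$, the
laws of the first $m$ bits of a trace of $x$ and of a trace of $y$ are at total
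variation distance at most
\[
5\exp\Bigl(-\frac{c}{p\,\log(2+pm)}\Bigr).
\]
\end{theorem}

A test that sees $m$ bits from each of $T$ traces, and finds the first bit of
the input with probability at least $2/3$, must therefore have
$15\,T\ge\exp\bigl(c/(p\log(2+pm))\bigr)$. No restriction is placed on what it
computes from these bits. The same bound holds for any other position, since
prepending a common word to $x$ and $y$ cannot increase the distance. For finite
strings the theorem reads as follows.

\begin{corollary}\label{cor:finite}
Let $n\ge p^{-2}$. Suppose that a test sees only the first $\lfloor pn/2\rfloor$
bits of each trace, and finds the first bit of every input in $\{0,1\}^n$ with
probability at least $2/3$. Then it uses at least
$\frac1{21}\exp\bigl(c/(p\log(2+p^2n))\bigr)$ traces.
\end{corollary}

For such tests, the factor $p^{-1}$ in \eqref{eq:known} cannot be replaced by
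$p^{-1+\eps}$. Moreover, they cannot be quasipolynomial unless $1/p$ is at most
polylogarithmic in $n$, which is the range covered by \cite{BVW}.

The exponent in Theorem~\ref{thm:main} is sharp. In Section~\ref{sec:upper} we
adapt the single bit method to prove the following.

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ such that for $p\le1/4$ and $n\ge1$, the first
$n$ bits of any infinite string can be recovered with probability at least $2/3$
from $\lceil\exp(C(1/p+pn))\rceil$ traces, using only the empirical means of
their first $\lceil C(1/p+pn)\rceil$ bits.
\end{theorem}

For $n\le p^{-2}$ and $m=\lceil 2C/p\rceil$, the two theorems match: the sample
complexity is $\exp(\Theta(1/p))$. In particular, at $p=n^{-1/2}$ it is
$\exp(\Theta(\sqrt n))$.

The identity behind Theorem~\ref{thm:main} also has an exact consequence. Write
$N_v(w)$ for the number of occurrences of the word $v$ as a subsequence of the
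word $w$. The numbers $N_v(w)$ with $|v|=k$ form the \emph{$k$-deck} of $w$.

\begin{theorem}\label{thm:deck}
Let $k\ge1$ and $n\ge(2k+2)^2$. There are probability measures $\mu_0,\mu_1$ on
$\{0,1\}^n$ such that $\mu_i$ is supported on $k+1$ words that all begin with
$i$, and
\[
\E_{\mu_0}N_v=\E_{\mu_1}N_v\qquad\text{for all }|v|\le k .
\]
\end{theorem}

This is proved in Section~\ref{sec:mix}. We deduce there a lower bound
$\exp(\Omega(1/p))$ for complete traces when the input is drawn afresh from a
small population for each trace.

Two limitations should be stated plainly. Our results concern small $p$, and do
not narrow the gap between the known bounds for fixed $p$. Also, we do not prove
an exponential lower bound for complete traces of a single finite string. The
prefixes of $x$ and $y$ of length $n$ end in different letters, and the last bit
of a trace detects this. What we show is that a method that substantially beats
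$\exp(1/p)$ has to use the far end of the string.

\subsection{Related work}

\begin{itemize}
\item
The problem was posed in this form by Batu, Kannan, Khanna and McGregor
\cite{BKKM}. For fixed $p$, the upper bound $\exp(\wt O(n^{1/2}))$ of \cite{HMPW}
was improved to $\exp(O(n^{1/3}))$ in \cite{NP,DOS} and to
$\exp(\wt O(n^{1/5}))$ by Chase \cite{ChaseU}. Burudgunte, Valiant and Wang
\cite{BVW} obtained $\exp(p^{-7/3}(\log n)^{O(1)})$, and \eqref{eq:known} refines
their bound. The polynomial lower bounds of \cite{HL,ChaseL} were raised to
$n^{\Omega(\log\log n)}$ in \cite{OAIlower}. Recovery of the initial bits of an
infinite string is studied, for random inputs, in \cite{HPPZ}.

\item
Exponential lower bounds are known for restricted statistics: for single bit
means \cite{NP,DOS}, and for statistical queries on short blocks \cite{CDLS}.
They are also known when the input is a vector of probabilities instead of a bit
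string \cite{RVV}.

\item
Krasikov and Roditty \cite{KR} showed that the $k$-deck determines a word of
length $n$ for some $k=O(\sqrt n)$; see also \cite{BEK}. Dud\'ik and Schulman
\cite{DS} constructed distinct words of length $\exp(O(\log^2k))$ with the same
$k$-deck. Taking such words of length at most $p^{-1/2}$ gives the lower bound in
terms of $p$ quoted above.

\item
The choice \eqref{eq:xy} was suggested by a result in quantum control. Uhrig
\cite{Uhrig} introduced the switching times $\sin^2(\pi j/(2N+2))$. Yang and Liu
\cite{YL} proved that alternating between two generators at these times gives
the same product up to order $N$, whichever generator comes first. The switching
times are in general irrational, but near $j=0$ they are nearly proportional to
$j^2$. Lemma~\ref{lem:poly} below is an exact one-ended analogue of their result
with integer run lengths. We prove it directly.
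\end{itemize}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The case $m=1$ shows why squares are a good choice. The probabilities that the
trace begins with $0$ differ, between $x$ and $y$, by
\[
\sum_{j\ge0}(-1)^j\bigl(q^{j^2}-q^{(j+1)^2}\bigr)=\sum_{j\in\Z}(-1)^jq^{j^2}.
\]
By Poisson summation this is $\exp(-\Theta(1/p))$ for small $p$. The cancellation
occurs because $q^{j^2}$ is an analytic function of $j$, which $x$ and $y$ sample
at the even and at the odd integers. We will find the same structure in the whole
law of the trace.

For $j\ge0$, consider the prefixes of length $j^2$ of $x$ and of $y$. Let $w_j$
be the one that is followed by $0$, and let $w_{-j}$ be the one that is followed
by $1$. So $w_0$ is empty, and
\[
w_1=1,\qquad w_2=0111,\qquad w_3=100011111,\qquad w_{-1}=0,\qquad w_{-2}=1000 .
\]
For $j>0$, the word $w_j$ is a prefix of $x$ if $j$ is even, and of $y$ if $j$ is
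odd. Subsequence counts do not notice this alternation.

\begin{lemma}\label{lem:poly}
For every binary word $v$ there is a polynomial $P_v$ of degree at most $2|v|$
such that $N_v(w_j)=P_v(j)$ for all $j\in\Z$.
\end{lemma}

For example, $P_0(j)=j(j-1)/2$ and $P_{01}(j)=(j+2)(j+1)j(j-1)/8$. The lemma lets
us speak of a prefix with a complex number of runs. To do so we need some
notation.

Let $\A$ be the Banach algebra of formal sums $f=\sum_vf_v\,v$ over finite binary
words, with complex coefficients, with concatenation as the product, and with
finite norm $\|f\|=\sum_v|f_v|$. For $0<z\le1$ put
$\|f\|_z=\sum_v|f_v|z^{|v|}$. These norms are submultiplicative and at most
$\|f\|$. The empty word is the unit $1$, and we denote the two one-letter words
by $e_0$ and $e_1$. Set
\[
A_i=e_i-1,\qquad g_i=1+pA_i=q+pe_i\qquad(i=0,1).
\]
The law of the trace of a word $a_1\cdots a_n$ is the element
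$g_{a_1}\cdots g_{a_n}$ of $\A$. For $p<1/2$ and $\tau\in\C$, a run of length
$\tau$ is represented by
\begin{equation}\label{eq:power}
g_i^{\tau}=\sum_{k\ge0}\binom{\tau}{k}p^kA_i^k
=\sum_{k\ge0}\binom{\tau}{k}p^kq^{\tau-k}e_i^k .
\end{equation}
This is an entire function of $\tau$, and its coefficients sum to $1$.

The second lemma provides an approximate trace law for the first $u$ runs, where
$u$ is complex. The third shows that a long run is insensitive to a complex
change in its length.

\begin{lemma}\label{lem:S}
Let $p\le10^{-3}$ and $K=\lfloor1/(1000p)\rfloor$. There is a polynomial
$S:\C\to\A$ with $S(0)=1$ and $S(1)=g_1$ such that, for all $u\in\C$,
\[
\|S(u)\|\le2\exp(500p|u|^2),
\]
and $E(u):=S(u)\,g_0^{2u+1}g_1^{2u+3}-S(u+2)$ satisfies
\[
\|E(u)\|\le2\exp\bigl(-K+500p|u|^2+24p(|u|+1)\bigr).
\]
\end{lemma}

\begin{lemma}\label{lem:run}
There is an absolute constant $C_1$ with the following property. Let
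$p\le10^{-3}$, $b\ge1$ and $0<z\le1$. If $\re\tau=\alpha\ge0$ and
$|\im\tau|\le b$, then
\[
\|g_i^\tau\|_z\le(q+pz)^{\alpha}\exp\Bigl(\frac{C_1pb^2}{\alpha+b}\Bigr).
\]
\end{lemma}

All three lemmas are proved in Section~\ref{sec:lemmas}. They give a function of
$u$ that is nearly $2$-periodic and takes the two laws of interest at $u=0$ and
$u=1$. At height $\sigma$ its size is about $\exp(O(p\sigma^2\log(2+pm)))$, while
periodicity gains a factor $e^{-\pi\sigma}$. We will choose $\sigma$ so that the
gain wins.

\subsection{Deducing the theorem from the lemmas}

Let $c\in(0,1/8000]$ be a small absolute constant, to be fixed below, and put
\[
\Lambda=\log(2+pm),\qquad \sigma=\frac{c}{p\Lambda},\qquad
J=\Bigl\lceil\frac{\sqrt{1+pm}}{p}\Bigr\rceil .
\]
We must bound the distance by $5e^{-\sigma}$, so we may assume that $\sigma\ge1$.
Since $\Lambda>1/2$, we then have $p\le p\sigma\le2c$. Hence $p\le10^{-3}$ and
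\begin{equation}\label{eq:params}
K\ge\frac1{2000p}\ge2\sigma,\qquad \frac1p\ge3\sigma,\qquad
2^me^{-pJ^2}\le e^{-1/p}.
\end{equation}

Let $R_m$ be the linear map on $\A$ that replaces each word by its first $m$
letters, leaving shorter words unchanged. It does not increase the norm. Define
\[
G_j(u)=g_{j\bmod2}^{\,2(u+j)+1},\qquad
F(u)=S(u)\,G_0(u)G_1(u)\cdots G_{2J-1}(u),\qquad
\Phi(u)=R_mF(u).
\]
The function $\Phi$ is entire. The element $F(0)$ is the law of the trace of
$w_{2J}$, a prefix of $x$, and $F(1)$ is the law of the trace of $w_{2J+1}$, a
prefix of $y$. Each of these traces has fewer than $m$ bits with probability at
most $2^m(1-p/2)^{4J^2}\le e^{-1/p}\le e^{-\sigma}$. It therefore suffices to
prove that
\begin{equation}\label{eq:goal}
\|\Phi(0)-\Phi(1)\|\le6e^{-\sigma},
\end{equation}
which gives total variation distance at most $3e^{-\sigma}+2e^{-\sigma}$.

\medskip\noindent\textbf{Size of $F$.}
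Let $Q$ be the rectangle $-\frac12\le\re u\le\frac32$, $|\im u|\le\sigma$. For
$u\in Q$ we have $|u|\le2\sigma$, and the exponent in $G_j(u)$ has real part at
least $2j$ and imaginary part at most $2\sigma$ in absolute value. By
Lemma~\ref{lem:run}, any product of factors $G_j(u)$ with distinct indices
$j\le2J+1$ has norm at most $e^L$, where
\[
L=\sum_{j=0}^{2J+1}\frac{4C_1p\sigma^2}{2j+2\sigma}
\le2C_1p\sigma^2\bigl(1+\log(1+3J/\sigma)\bigr).
\]
Both $\sqrt{1+pm}$ and $\Lambda$ are at most $e^{\Lambda/2}$, so
$J/\sigma\le2e^{\Lambda}/c$. As $p\sigma=c/\Lambda$, it follows that
\[
L\le2C_1\frac{c\sigma}{\Lambda}\Bigl(\Lambda+\log\frac{20}c\Bigr)
\le2C_1c\Bigl(1+2\log\frac{20}c\Bigr)\sigma .
\]
Since also $p\sigma^2\le2c\sigma$, we can fix $c$ so small that
\begin{equation}\label{eq:budget}
2072\,p\sigma^2+L\le\sigma .
\end{equation}
Lemma~\ref{lem:S} now gives the first of the following two bounds. For the
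second, use Lemma~\ref{lem:run} with $z=1/2$ and the inequality
$\sum_{j<2J}2j\ge2J^2$:
\begin{equation}\label{eq:Fsize}
\|F(u)\|\le2e^{\sigma},\qquad
\|F(u)\|_{1/2}\le2e^{\sigma}e^{-pJ^2}\qquad(u\in Q).
\end{equation}

\medskip\noindent\textbf{Approximate periodicity.}
Let $u$ lie on the left side of $Q$, and put $h=G_{2J}(u)G_{2J+1}(u)$. Because
$G_j(u+2)=G_{j+2}(u)$, we have
\[
F(u)\,h=F(u+2)+E(u)\,G_2(u)\cdots G_{2J+1}(u).
\]
By Lemma~\ref{lem:S}, \eqref{eq:params} and \eqref{eq:budget}, the last term has
norm at most $2\exp(-K+2072p\sigma^2+L)\le2e^{-\sigma}$.

The coefficients of $h$ sum to $1$, so $R_m(vh)=R_mv$ for every word $v$ of
length at least $m$. The shorter words carry total absolute mass at most
$2^m\|F(u)\|_{1/2}$ in $F(u)$. Thus, by \eqref{eq:Fsize} and \eqref{eq:params},
\[
\|R_m(F(u)h)-R_mF(u)\|\le(1+\|h\|)\,2^m\|F(u)\|_{1/2}
\le4e^{2\sigma-1/p}\le4e^{-\sigma}.
\]
Together these estimates give
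\begin{equation}\label{eq:periodic}
\|\Phi(u+2)-\Phi(u)\|\le6e^{-\sigma}
\qquad\bigl(\re u=-\tfrac12,\ |\im u|\le\sigma\bigr).
\end{equation}

\medskip\noindent\textbf{The contour integral.}
By the residue theorem,
\[
\Phi(0)-\Phi(1)=\frac1{2i}\oint_{\partial Q}\frac{\Phi(u)}{\sin\pi u}\,du .
\]
On the horizontal sides $|\sin\pi u|\ge\sinh\pi\sigma$, so by \eqref{eq:Fsize}
they contribute at most $4e^{\sigma}/\sinh\pi\sigma\le3e^{-\sigma}$. The vertical
sides have opposite orientations, and $\sin\pi u$ takes the same value
$-\cosh\pi t$ at $u=-\frac12+it$ and at $u+2$. By \eqref{eq:periodic}, their joint
contribution is at most
\[
\frac12\int_{-\infty}^{\infty}\frac{6e^{-\sigma}}{\cosh\pi t}\,dt=3e^{-\sigma}.
\]
This proves \eqref{eq:goal} and the theorem. \hfill$\Box$

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
Use the prefixes of length $n$ of $x$ and $y$, and let $m=\lfloor pn/2\rfloor$,
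which we may assume is positive. By the Chernoff bound, each of their traces has
fewer than $m$ bits with probability at most $e^{-pn/8}\le e^{-1/(8p)}$. So the
first $m$ bits of the two traces are at distance at most
$7\exp\bigl(-c/(p\log(2+p^2n))\bigr)$. The distance for $T$ independent traces is
at most $T$ times this, and it must be at least $1/3$.
\end{proof}

\noindent\textbf{Remark.}
Suppose an algorithm reads traces of an infinite string from the left, and decides
adaptively how far to read each one. If it reads at most $N$ bits in total, then
it uses at most $N$ traces and at most $N$ bits of each. To find the first bit it
needs $\log(15N)\log(2+N)\ge c/p$. So its running time is
$\exp(\Omega(p^{-1/2}))$, with no restriction on the read length.

\section{The polynomial identity and the two estimates}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:poly}]
For $j\ge0$, the definition of $w_j$ gives
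\begin{equation}\label{eq:reflect}
w_{-j-1}=w_j\,0^{2j+1},\qquad w_{j+1}=w_{-j}\,1^{2j+1}.
\end{equation}
Viewed in the free group on the two letters, each of these equations is turned
into an equivalent one by the substitution $j\mapsto-j-1$. Hence
\eqref{eq:reflect} holds in the free group for all $j\in\Z$.

Apply the Magnus homomorphism, which sends the letter $i$ to $1+X_i$ in the ring
of formal power series in noncommuting variables $X_0,X_1$. For a binary word $w$,
the coefficient of $X_{v_1}\cdots X_{v_k}$ in the image of $w$ is $N_v(w)$. For
every integer $t$, the image of $i^t$ is $\sum_r\binom trX_i^r$.

We use induction on $k=|v|$, starting with $P_v=1$ for the empty word. Let $k\ge1$
and $f(j)=N_v(w_j)$. Comparing coefficients in \eqref{eq:reflect} yields, for all
$j\in\Z$,
\begin{equation}\label{eq:D}
f(-j-1)-f(j)=D_0(j),\qquad f(j+1)-f(-j)=D_1(j),
\end{equation}
where
\[
D_0(j)=\sum_{r\ge1:\ v=v'0^r}P_{v'}(j)\binom{2j+1}{r},\qquad
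D_1(j)=\sum_{r\ge1:\ v=v'1^r}P_{v'}(-j)\binom{2j+1}{r}.
\]
These are polynomials of degree at most $2k-1$. The left sides of \eqref{eq:D}
show that $D_i(-j-1)=-D_i(j)$.

Put $f_\pm(j)=f(j)\pm f(-j)$. Adding and subtracting the equations \eqref{eq:D},
we get
\[
f_+(j+1)-f_+(j)=D_0(j)+D_1(j),\qquad f_-(j+1)+f_-(j)=D_1(j)-D_0(j).
\]
The first equation shows that $f_+$ is a polynomial of degree at most $2k$.

The second equation has a unique polynomial solution $\varphi$, of degree at most
$2k-1$, because $\varphi\mapsto\varphi(\cdot+1)+\varphi$ is triangular with
diagonal entries $2$ in the monomial basis. Every solution on $\Z$ has the form
$\varphi(j)+\gamma(-1)^j$ for a constant $\gamma$. By the antisymmetry of
$D_1-D_0$, the polynomial $-\varphi(-j)$ is also a solution. So $\varphi$ is odd,
and $\varphi(0)=0$. Since $f_-(0)=0$ as well, we have $\gamma=0$ and
$f_-=\varphi$. Thus $f=(f_++f_-)/2$ is a polynomial of degree at most $2k$.
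\end{proof}

In the next two proofs we use the elementary bound
\begin{equation}\label{eq:major}
\sum_{k\ge0}\Bigl|\binom{\tau}{k}\Bigr|\,t^k
\le\sum_{k\ge0}\binom{|\tau|+k-1}{k}t^k=(1-t)^{-|\tau|}\qquad(0\le t<1).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:S}]
Define
\[
S_k(u)=p^k\sum_{|v|=k}P_v(u)\,A_{v_1}\cdots A_{v_k},\qquad
S(u)=\sum_{k=0}^KS_k(u).
\]
Since $K\ge1$, $w_0$ is empty and $w_1=1$, we have $S(0)=1$ and $S(1)=g_1$.

Fix $k\ge1$. If $j$ is an integer with $|j|\le k$, then $w_j$ has at most $k^2$
letters. As $\|A_i\|=2$, this gives
\[
\|S_k(j)\|\le(2p)^k\binom{k^2}{k}\le(2epk)^k .
\]
The polynomial $S_k$ has degree at most $2k$, so it is determined by these $2k+1$
values. The absolute values of the Lagrange basis polynomials at $u$ have sum at
most
\[
\sum_{j=-k}^{k}\frac{(|u|+k)^{2k}}{(k+j)!\,(k-j)!}
=\frac{4^k(|u|+k)^{2k}}{(2k)!}
\le\Bigl(\frac{e(|u|+k)}{k}\Bigr)^{2k}.
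\]
Using $(|u|+k)^2\le4\max(|u|^2,k^2)$ and $8e^4<500$, we obtain
\[
e^k\|S_k(u)\|\le\Bigl(\frac{2e^4p\,(|u|+k)^2}{k}\Bigr)^k
\le\frac{(500p|u|^2)^k}{k!}+(500pk)^k .
\]
For $k\le K$ the last term is at most $2^{-k}$. Therefore
\begin{equation}\label{eq:Ssum}
\sum_{k=0}^Ke^k\|S_k(u)\|\le2\exp(500p|u|^2),
\end{equation}
which implies the first estimate.

For the second, write $g_0^{2u+1}g_1^{2u+3}=\sum_{l\ge0}h_l(u)$, where
\[
h_l(u)=p^l\sum_{r+s=l}\binom{2u+1}{r}\binom{2u+3}{s}A_0^rA_1^s .
\]
For integers $u\ge0$ we have $w_{u+2}=w_u\,0^{2u+1}1^{2u+3}$. Counting
subsequences gives
\[
S_k(u+2)=\sum_{l=0}^kS_{k-l}(u)\,h_l(u).
\]
Both sides are polynomials, so this holds for all $u\in\C$. Consequently $E(u)$ is
the sum of the products $S_k(u)h_l(u)$ with $k\le K$ and $k+l>K$, and
\[
\|E(u)\|\le e^{-K}\Bigl(\sum_{k=0}^Ke^k\|S_k(u)\|\Bigr)
\Bigl(\sum_{l\ge0}e^l\|h_l(u)\|\Bigr).
\]
By \eqref{eq:major}, the last sum is at most
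$(1-2ep)^{-4|u|-4}\le\exp(24p(|u|+1))$. Now apply \eqref{eq:Ssum}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:run}]
By \eqref{eq:power},
$\|g_i^\tau\|_z=\sum_k|\binom\tau k|(pz)^kq^{\alpha-k}$. This equals
$(q+pz)^\alpha$ times the same sum with $z$ replaced by $1$ and $p$ replaced by
$pz/(q+pz)\le p$. So we may assume that $z=1$.

If $\alpha\le b$, then $|\tau|\le2b$, and \eqref{eq:major} gives
\[
\|g_i^\tau\|\le(1-2p)^{-2b}\le e^{6pb}\le\exp\bigl(12pb^2/(\alpha+b)\bigr).
\]

Now let $\alpha>b$. Put $\theta=\exp(2b^2/\alpha^2)\le e^2$ and
$k_0=\lfloor\alpha/2\rfloor+1$. For $0\le l\le\alpha/2$ we have
\[
|\tau-l|\le(\alpha-l)\exp\Bigl(\frac{b^2}{2(\alpha-l)^2}\Bigr)\le(\alpha-l)\,\theta ,
\]
and hence $|\binom\tau k|\le\binom\alpha k\theta^k$ for $k<k_0$.

To bound the remaining terms, let $t=p\theta/q$, so that $t\le8p$ and
$t\le1/128$. If $\tau'$ is either $\tau$ or $\alpha$, then
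$|\tau'|\le2\alpha\le4k_0$. By \eqref{eq:major},
\[
\sum_{k\ge k_0}\Bigl|\binom{\tau'}k\Bigr|t^k
\le(2t)^{k_0}\,2^{|\tau'|}\le(32t)^{k_0}\le256p\cdot4^{1-k_0}
\le\frac{1024p}{\alpha}.
\]
We use this once with $\tau'=\tau$, and once with $\tau'=\alpha$ to complete the
binomial series:
\[
\|g_i^\tau\|\le q^\alpha\sum_{k<k_0}\binom\alpha kt^k+\frac{1024p}\alpha
\le(q+p\theta)^\alpha+\frac{2048p}{\alpha}.
\]
Since $\theta-1\le7b^2/\alpha^2$ and $b\ge1$, the right side is at most
$\exp(2055pb^2/\alpha)$. As $2\alpha>\alpha+b$, the lemma holds with $C_1=4110$.
\end{proof}

\section{Single bit tests attain the bound}\label{sec:upper}

The argument in this section is that of \cite{NP,DOS}. We keep the evaluation
point well inside the disc, so that only the beginning of each trace matters.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\xi$ and $\eta$ be infinite strings, indexed from $0$, whose first difference
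is at position $d<n$. Let $\Delta_j$ be the difference between the expected $j$th
bits of their traces. A retained bit at position $k$ lands at a position with the
$\mathrm{Binomial}(k,p)$ law, so for $|\zeta|<1$,
\begin{equation}\label{eq:mean}
\sum_{j\ge0}\Delta_j\zeta^j=p\,H(q+p\zeta),\qquad\text{where}\quad
H(z)=\sum_{k\ge0}(\xi_k-\eta_k)z^k .
\end{equation}
Write $H(z)=z^dG(z)$. Then $|G(0)|=1$ and $|G(z)|\le1/(1-|z|)$.

Consider the circle $z=a+\frac23e^{it}$, where
$a=q-\frac23\in[\frac1{12},\frac13]$. It lies in the open unit disc. Its harmonic
measure as seen from $0$ has density between $1/3$ and $3$ with respect to
$dt/2\pi$. On this circle
\[
|z|^2=q^2-\tfrac43a(1-\cos t)\le1-\tfrac19(1-\cos t),
\qquad\text{so}\qquad |G(z)|\le\frac{18}{1-\cos t}.
\]
The logarithm of the last bound is positive and has mean $\log36$.

Let $\lambda$ be the maximum of $|G|$ on the arc $|t|\le p/2$. This arc has
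harmonic measure at least $p/(6\pi)$. If $\lambda<1$, then subharmonicity of
$\log|G|$ gives
\[
0\le\frac p{6\pi}\log\lambda+3\log36 .
\]
In either case $\lambda\ge e^{-C_2/p}$ for an absolute constant $C_2$. Every point
of the arc satisfies $|z-q|\le p/2$, and hence $|z|\ge1-3p/2\ge e^{-3p}$. Taking
$\zeta=(z-q)/p$ in \eqref{eq:mean}, at a point where the maximum is attained, we
find that
\[
\sum_{j\ge0}|\Delta_j|\,2^{-j}\ge4\eps,\qquad\text{where}\quad
\eps=\frac p4\exp(-C_2/p-3pn).
\]
Let $m=\lceil\log_2(1/\eps)\rceil$. The terms with $j\ge m$ sum to at most $2\eps$,
so $|\Delta_j|\ge\eps$ for some $j<m$.

By Hoeffding's inequality, $O(\eps^{-2}\log(2m))$ traces suffice to estimate the
means of the first $m$ trace bits to within $\eps/3$ each, with probability at
least $2/3$. Output the first $n$ bits of any string whose means are within
$\eps/3$ of these estimates. On the good event the input is such a string, and any
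two such strings agree in their first $n$ bits.
\end{proof}

\section{Decks, populations and other channels}\label{sec:mix}

\begin{proof}[Proof of Theorem~\ref{thm:deck}]
For $1\le j\le2k+2$, let $W_j=w_j\,0^{n-j^2}$. This word begins with $0$ when $j$
is even, and with $1$ when $j$ is odd. By Lemma~\ref{lem:poly},
\[
N_v(W_j)=\sum_{r\ge0:\ v=v'0^r}P_{v'}(j)\binom{n-j^2}{r}
\]
is a polynomial in $j$ of degree at most $2|v|$. For $|v|\le k$, its difference of
order $2k+1$ vanishes:
\[
\sum_{j=1}^{2k+2}(-1)^j\binom{2k+1}{j-1}N_v(W_j)=0 .
\]
Give $W_j$ the weight $4^{-k}\binom{2k+1}{j-1}$. The even indices define $\mu_0$,
and the odd indices define $\mu_1$.
\end{proof}

So if $k\le\sqrt n/2-1$, no linear function of the $k$-deck separates the words of
length $n$ that begin with $0$ from those that begin with $1$. The order $\sqrt n$
is sharp. Indeed, there is a real polynomial $f$ of degree $O(\sqrt n)$ with
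$f(0)>\sum_{i=1}^{n}|f(i)|$ \cite{KR,BEK}. For $k>\deg f$, the sum
$\sum_{i<n}f(i)\xi_i$ is a linear function of the $k$-deck of $\xi$, and it
separates the two sets. Thus the polynomials of \cite{KR,BEK} are optimal up to a
constant factor among all linear functions of the deck, including those that
involve the joint positions of many letters.

Theorem~\ref{thm:deck} also gives a lower bound for complete traces, with no
logarithmic loss.

\begin{corollary}\label{cor:pop}
Let $p\le1/60$ and $n\ge(15p)^{-2}$. There are probability measures $\mu_0,\mu_1$
on $\{0,1\}^n$, with $\mu_i$ supported on at most $1/(30p)$ words beginning with
$i$, such that the complete traces of a sample from $\mu_0$ and of a sample from
$\mu_1$ are at total variation distance at most $\exp(-\lfloor1/(30p)\rfloor)$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:deck} with $k+1=\lfloor1/(30p)\rfloor$ and length
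$n_0=4(k+1)^2\le n$. A word $w$ of length $n_0$ has trace $v$ with probability
$N_v(w)p^{|v|}q^{n_0-|v|}$. Hence the two trace laws agree on all words of length
at most $k$. The probability of a longer trace is at most
\[
\binom{n_0}{k+1}p^{k+1}\le\bigl(4ep(k+1)\bigr)^{k+1}\le e^{-(k+1)} .
\]
Appending $n-n_0$ zeros to every word does not increase the distance.
\end{proof}

In particular, suppose that a function of the complete trace with values in
$[0,1]$ has expectation at least $s+\delta$ whenever the input begins with $1$,
and at most $s$ whenever it begins with $0$. Then
$\delta\le\exp(-\lfloor1/(30p)\rfloor)$.

\medskip\noindent\textbf{Remark.}
The lower bounds persist under substitutions and insertions. Consider any channel
that acts independently on the input bits, and turns the bit $i$ into the empty
word with probability $1-p$ and into a nonempty word of law $\nu_i$ otherwise. Its
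output can be generated from a deletion trace by replacing each bit $i$ with a
sample from $\nu_i$. The first $m$ output bits depend only on the first $m$ bits
of that trace. So Theorem~\ref{thm:main} and Corollary~\ref{cor:pop} hold for this
channel with the same constants.

\end{document}
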